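# Cohen reals from small forcings: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zapletal's theorem that, consistently, every forcing of size $\aleph_1$ adds a Cohen real. It uses almost disjoint coding and a mixed support iteration, and none of the theory of proper forcing.

## 0. Results

**Theorem A** (Zapletal [Z]). *If ZFC is consistent, then it is consistent with ZFC that every forcing of size at most $\aleph_1$ adds a Cohen real.*

A *forcing* is an atomless separative poset. Atoms must of course be excluded, and separativity is obtained by passing to a quotient. A forcing is *$\aleph_0$-distributive* if countable intersections of open dense sets are dense.

Theorem A is obtained by combining the next two theorems in an iteration. We write $\mathbb C=2^{<\omega}$ for Cohen forcing and $\mathbb H$ for Hechler forcing on $\omega_1$, defined in Section 1.

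**Theorem B.** *Let $P$ be an $\aleph_0$-distributive forcing of size $\le\aleph_1$. After forcing with $\mathbb C*\dot{\mathbb H}$, there is a c.c.c. poset of size $\le\aleph_1$ which makes a dense subset of $P$ a countable union of antichains.*

**Corollary 1.** *After these three steps, $P$ is not $\aleph_0$-distributive in any further extension.*

*Proof.* Let $\bigcup_nX_n$ be dense, with each $X_n$ an antichain. Put $O_n=\{p:\text{no }x\in X_n\text{ satisfies }x\le p\}$. This set is open. It is dense because it contains every proper extension of every member of $X_n$. Finally, $\bigcap_nO_n=\emptyset$. ∎

**Theorem C.** *Under $\mathrm{MA}_\kappa$, every nowhere $\aleph_0$-distributive forcing of size $\le\kappa$ adds a Cohen real.*

**Remark 1.** The outline is that of [Z], but its two laborious parts are replaced.

- Both [Z] and the stronger theorem of Shelah and Zapletal [SZ] depend on Shelah's iteration theorems for properness and for the $\omega_2$-p.i.c., which must be verified for the iterands. Here one induction, Lemma 4, gives the preservation of both $\aleph_1$ and $\aleph_2$.
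- Theorem C is Corollary 3 of [Z]. There a projection onto the Cohen algebra is forced by finite fragments, with the help of mutually generic filters. Here the Cohen real is given by an explicit formula, and MA is applied only to an almost disjoint coding poset.

Apart from textbook material [K], the only result we quote is the following.

**Fact** ([BMR]). *If a tree has no uncountable chain, then the finite partial maps from it to $\omega$ that are injective on chains, ordered by extension, form a c.c.c. poset.*

**Remark 2.** The pattern of Theorem B (a Cohen real, a $\sigma$-closed step, a specialization) and the content of Lemmas 1 and 2 come from [Z]. Lemma 2 is also an instance of Hamkins' approximation theorem [H], and the short proof below adapts an argument I remember from Mitchell [M2]. I recall the use of Cohen reals and fast clubs to prepare a c.c.c. step from Todorčević [T2].

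The trees $T_p$ and branches $y_p$ of Section 2, and the coding against these branches, appear in Rosłanowski and Shelah [RS]. They obtain an unbounded real and, by a second argument, a Cohen real when $P$ is c.c.c. Colouring by strings gives the Cohen real at once, for any $P$.

Mixed supports go back to Mitchell [M1]. Abraham and Shelah [AS] treat them for c.c.c. and $\aleph_2$-closed iterands. Todorčević [T1] eliminated $\aleph_0$-distributive forcings of size $\aleph_1$ using an inaccessible. That all forcings of size $\aleph_1$ may add a real is due to Shelah and Todorčević [ST], as reported in [SZ]. I have not compared their proof with this one.

**Question 1.** In the model of Section 3, does every forcing of uniform density $\aleph_1$ add $\aleph_1$ Cohen reals, as it does in the model of [SZ]?

## 1. Proof of Theorem B

A condition in $\mathbb H$ is a pair $(\delta,f)$ with $\delta<\omega_1$ and $f:\omega_1\to\omega_1$. Its *stem* is $f\restriction\delta$. We put $(\delta',f')\le(\delta,f)$ if $\delta'\ge\delta$, $f'\restriction\delta=f\restriction\delta$ and $f'\ge f$ pointwise. The following properties are immediate.

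- **(H1)** A decreasing sequence $(\delta_n,f_n)$ has the lower bound $(\sup_n\delta_n,\sup_nf_n)$, whose stem is the union of their stems.
- **(H2)** Conditions with the same stem are compatible.
- **(H3)** The generic stems form a function $g:\omega_1\to\omega_1$. For every ground model $f:\omega_1\to\omega_1$, we have $g(\nu)\ge f(\nu)$ for all but countably many $\nu$.

Trees grow downwards and have height at most $\omega_1$. A *branch* is a chain meeting all $\omega_1$ levels, so every uncountable chain is contained in a branch. Fix $P$ as in the theorem, a Cohen real $c$ over $V$, and an $\mathbb H$-generic $g$ over $V[c]$.

**Lemma 1.** *In $V$, some dense $T\subset P$ is a tree whose incomparable nodes are incompatible in $P$.*

**Lemma 2.** *Every branch of $T$ in $V[c][g]$ belongs to $V[c]$.*

We first derive the theorem. Write $T=\{t_\nu:\nu<\omega_1\}$. In $V[c]$, choose a branch $b_\nu$ through $t_\nu$ whenever there is one. In $V[c][g]$, define nodes $x_\nu\le t_\nu$ as follows.

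- If $b_\nu$ is undefined, let $x_\nu=t_\nu$.
- Otherwise, choose $x_\nu\in T\setminus b_\nu$ below both $t_\nu$ and the node of $b_\nu$ on level $g(\nu)$. This is possible because every node has two incompatible extensions in $T$.

The set $X=\{x_\nu:\nu<\omega_1\}$ is dense in $P$. Let $b$ be any branch of $T$. By Lemma 2, $b\in V[c]$. Let $f(\nu)$ be the first level at which $b$ and $b_\nu$ differ, or $0$ if $b_\nu$ is undefined or equals $b$. Then $f\in V[c]$.

If $g(\nu)\ge f(\nu)$, then $x_\nu\notin b$. This is clear when $b_\nu$ is undefined or equals $b$. In the remaining case, $x_\nu$ lies below the node of $b_\nu$ on level $f(\nu)$, which is not in $b$.

By (H3), $X\cap b$ is countable. Thus the tree $X$ has no uncountable chain, and the poset given by the Fact is as required. ∎

*Proof of Lemma 1.* List $P$ as $\{p_\nu:\nu<\omega_1\}$. Since $P$ is atomless, the set $E_t=\{p:p<t\text{ or }p\perp t\}$ is open dense for each $t\in P$. By distributivity we can recursively choose $t_\nu\le p_\nu$ in $\bigcap_{\mu<\nu}E_{t_\mu}$. Then $T=\{t_\nu:\nu<\omega_1\}$ is dense, and any two of its members are comparable or incompatible. The members above $t_\nu$ have smaller indices and are pairwise compatible, so they are well-ordered according to their indices. ∎

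*Proof of Lemma 2.* Suppose that $(r_*,\dot d_0)\in\mathbb C*\dot{\mathbb H}$ forces $\dot b$ to be a branch outside $V[c]$. List the extensions of $r_*$ as $\{r_n:n<\omega\}$. We define names $\dot d_n$ for a decreasing sequence in $\mathbb H$.

Given $\dot d_n$, the condition $r_*$ forces that two extensions of $\dot d_n$ put incomparable nodes into $\dot b$. Otherwise the nodes which extensions of $d_n$ can put into $\dot b$ would form a chain in $V[c]$, and $d_n$ would force $\dot b$ to equal that chain. So there are $s_n\le r_n$, incomparable nodes $u_n^0,u_n^1$, and names $\dot e^0,\dot e^1$ such that
$$s_n\Vdash\dot e^i\le\dot d_n\quad\text{and}\quad(s_n,\dot e^i)\Vdash u^i_n\in\dot b\qquad(i=0,1).$$
Let $\dot d_{n+1}$ be a name equal to $\dot e^i$ if $s_n{}^\frown i\subset c$, and to $\dot d_n$ if $s_n\not\subset c$.

Let $\dot d$ name a lower bound of all the $\dot d_n$, and let $\delta<\omega_1$ exceed the levels of all the $u^i_n$. Some condition $(r_n,\dot e)\le(r_*,\dot d)$ forces a particular node $t$ of level $\delta$ into $\dot b$. For $i=0,1$, the condition $(s_n{}^\frown i,\dot e)$ forces both $t$ and $u_n^i$ into $\dot b$, so $t\le u_n^i$. This is impossible, as $u_n^0$ and $u_n^1$ are incomparable. ∎

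## 2. Proof of Theorem C

Let $P$ be as in the theorem. It forces that there is a new $\omega$-sequence of elements of $P$. Since $|P|\le\kappa<2^{\aleph_0}$, such a sequence is coded by a real. So fix a name $\dot r$ with $P\Vdash\dot r\in2^\omega\setminus V$.

For each $p\in P$, the set
$$T_p=\{t\in2^{<\omega}:\text{some }q\le p\text{ forces }t\subset\dot r\}$$
is a perfect tree. Choose a path $y_p\in2^\omega$ through it. Let $B_p$ consist of the $\subset$-minimal nodes of $T_p$ that are not initial segments of $y_p$. Then $B_p$ is an infinite antichain.

**Lemma 3.** *There is $F:2^{<\omega}\to2^{<\omega}$ such that, for every $p\in P$:*

1. *$F(y_p\restriction n)$ is the empty string for all but finitely many $n$;*
2. *$F$ takes every value infinitely often on $B_p$.*

Given such an $F$, we claim that the concatenation
$$\dot z=F(\dot r\restriction0)^\frown F(\dot r\restriction1)^\frown F(\dot r\restriction2)^\frown\cdots$$
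names a Cohen real. Let $p\in P$ and let $O\subset2^{<\omega}$ be open dense. By (1), fix $m$ such that $F(y_p\restriction n)$ is empty for $n\ge m$. Let $u$ be the concatenation of the strings $F(y_p\restriction n)$ for $n<m$, and choose $v$ with $u^\frown v\in O$.

By (2), some $t\in B_p$ of length greater than $m$ has $F(t)=v$. All proper initial segments of $t$ lie along $y_p$. Hence any $q\le p$ forcing $t\subset\dot r$ also forces $u^\frown v\subset\dot z$. So $\dot z$ is forced to meet every open dense set of $V$, and in particular to be infinite. ∎

*Proof of Lemma 3.* Consider pairs $(e,w)$, where $e$ is a finite partial map from $2^{<\omega}$ to itself and $w\subset P$ is finite. Put $(e',w')\le(e,w)$ if $e'\supset e$, $w'\supset w$, and $e'(t)$ is empty whenever $t\in\operatorname{dom}e'\setminus\operatorname{dom}e$ lies along some $y_q$ with $q\in w$. Pairs with the same $e$ are compatible, so this poset is c.c.c.

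For all $t,v\in2^{<\omega}$, $p\in P$ and $m<\omega$, each of the following requirements defines a dense set:

- $t\in\operatorname{dom}e$;
- $p\in w$;
- $e$ takes the value $v$ at some node of $B_p$ of length greater than $m$.

For the last one, note that $B_p$ is infinite and each $y_q$ passes through at most one of its members. A filter meeting these $\le\kappa$ dense sets yields $F$. ∎

## 3. Proof of Theorem A

A *mixed iteration* $\langle P_\alpha,\dot Q_\xi:\alpha\le\lambda,\ \xi<\lambda\rangle$ has two kinds of coordinates.

- At a *c.c.c. coordinate*, $\dot Q_\xi$ is forced to be a c.c.c. preorder on $\omega_1^V$ with largest element $0$. Every c.c.c. poset of size $\le\aleph_1$ is equivalent to one of this form.
- At a *Hechler coordinate*, $\dot Q_\xi$ names $\mathbb H$.

A condition in $P_\alpha$ is a countable partial function $p$ on $\alpha$ whose domain contains only finitely many c.c.c. coordinates. At a c.c.c. coordinate, $p(\xi)$ is an ordinal below $\omega_1$. At a Hechler coordinate, it is a $P_\xi$-name for an element of $\mathbb H$; we identify names that are forced to be equal. A missing value is read as the largest element. We put $q\le p$ if $q\restriction\xi\Vdash q(\xi)\le p(\xi)$ for all $\xi<\alpha$. As usual, $P_\beta$ is a complete suborder of $P_\alpha$ for $\beta<\alpha$, and $P_{\xi+1}$ is equivalent to $P_\xi*\dot Q_\xi$.

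Call a condition *pure* if it uses only Hechler coordinates, and *apure* if it uses only c.c.c. coordinates. Each condition has the form $a\cup h$ with $a$ apure and $h$ pure, and $q\le a\cup h$ holds exactly when $q\le a$ and $q\le h$. A decreasing $\omega$-sequence of pure conditions has a pure lower bound, obtained by applying (H1) at each coordinate.

**Lemma 4.** *Let $D\subset P_\alpha$ be open dense and let $h\in P_\alpha$ be pure. There are a pure $h'\le h$ and a countable set $A$ of apure conditions such that $A$ is predense below $h'$ and $a\cup h'\in D$ for all $a\in A$.*

**Lemma 5** (CH). *A mixed iteration of length $\lambda\le\omega_2$ preserves $\aleph_1$ and is $\aleph_2$-c.c.*

Assuming the lemmas, we build the model. Start with GCH and form a mixed iteration of length $\omega_2$ in blocks of four coordinates. At the start of block $\gamma$, a bookkeeping function supplies a poset $R_\gamma$ on a subset of $\omega_1$. We then force successively with:

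1. $\mathbb C$;
2. $\mathbb H$;
3. the poset of Theorem B for $R_\gamma$, if $R_\gamma$ was an $\aleph_0$-distributive forcing at the start of the block;
4. $R_\gamma$, if it is now c.c.c.

Steps (3) and (4) are trivial when their provisos fail.

By Lemma 5 and induction, each $P_\alpha$ has size $\le\aleph_2$ and at most $\aleph_2$ nice names for subsets of $\omega_1$. Also, every subset of $\omega_1$ in the final model appears at a stage below $\omega_2$. The standard bookkeeping therefore ensures that every poset on a subset of $\omega_1$ in the final model is $R_\gamma$ for unboundedly many $\gamma$.

Step (4) gives $\mathrm{MA}_{\aleph_1}$ in the usual way, since a c.c.c. poset of the final model is c.c.c. in every intermediate model containing it.

Suppose that the final model had an $\aleph_0$-distributive forcing of size $\le\aleph_1$. We may take it to be some $R_\gamma$. Open dense sets remain open dense in extensions, so it was already $\aleph_0$-distributive at the start of block $\gamma$. Steps (1)–(3) and Corollary 1 give a contradiction.

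Applying this below each condition, we see that in the final model every forcing of size $\le\aleph_1$ is nowhere $\aleph_0$-distributive. By Theorem C, it adds a Cohen real. ∎

*Proof of Lemma 4.* The conclusion persists when $h'$ is replaced by a pure extension. So whenever the lemma holds at $\alpha$, a single $h'$ can serve countably many dense sets. We use induction on $\alpha$, the case $\alpha=0$ being trivial.

*Case 1: $\alpha=\beta+1$ and $\beta$ is a c.c.c. coordinate.* For generic $G\subset P_\beta$, the set
$$\{\nu:r\cup\{(\beta,\nu)\}\in D\text{ for some }r\in G\}$$
is dense in $Q_\beta$. Let $\dot\nu_n$ $(n<\omega)$ be names enumerating a countable predense subset of it. Let $D_n$ be the set of $r\in P_\beta$ that force $\dot\nu_n=\nu$ for some $\nu$ with $r\cup\{(\beta,\nu)\}\in D$. Each $D_n$ is open dense.

By induction there are a pure $h'\le h$ and countable sets $A_n$ that work for the $D_n$. Put
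$$A=\{b\cup\{(\beta,\nu)\}:n<\omega,\ b\in A_n,\ b\cup h'\Vdash\dot\nu_n=\nu\}.$$
Then $a\cup h'\in D$ for all $a\in A$. A generic filter containing $h'$ selects some $\nu_n$ at coordinate $\beta$ and meets $A_n$, so it meets $A$.

*Case 2: otherwise.* Now every apure condition in $P_\alpha$ belongs to some $P_\beta$ with $\beta<\alpha$.

**Claim 1.** *For $\beta<\alpha$ and pure $k\in P_\alpha$, there are a pure $k'\le k$ and a countable set $A$ of apure conditions such that $a\cup k'\in D$ for all $a\in A$, and $\{a\restriction\beta:a\in A\}$ is predense below $k'\restriction\beta$.*

*Proof.* Choose conditions $q_i\le k$ in $D$ whose restrictions $q_i\restriction\beta$ form a maximal antichain below $k\restriction\beta$. Apply the induction hypothesis to the set of conditions in $P_\beta$ that extend some $q_i\restriction\beta$ or are incompatible with $k\restriction\beta$. We obtain a pure $l\le k\restriction\beta$, apure conditions $b_n$ $(n<\omega)$ predense below $l$, and indices $i_n$ with $b_n\cup l\le q_{i_n}\restriction\beta$.

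Let $k'\restriction\beta=l$. For each Hechler coordinate $\xi\ge\beta$ in the domain of $k$ or of some $q_{i_n}$, let $k'(\xi)$ be a name equal to

- $q_{i_n}(\xi)$, if $q_{i_n}\restriction\xi$ is in the generic filter;
- $k(\xi)$, if there is no such $n$.

This is unambiguous because the $q_i\restriction\beta$ form an antichain. The domain of $k'$ is countable, and $k'\le k$.

Let $a_n$ be the union of $b_n$ and the apure part of $q_{i_n}\restriction[\beta,\alpha)$. Induction on $\xi\in[\beta,\alpha]$ shows that $(a_n\cup k')\restriction\xi\le q_{i_n}\restriction\xi$. Thus $a_n\cup k'\in D$, and $A=\{a_n:n<\omega\}$ works. ∎

Take a countable $M\prec H_\theta$, with $\theta$ large, containing the iteration, $\alpha$, $D$ and $h$. Write $M\cap\alpha=\{\beta_n:n<\omega\}$ and put $h_0=h$. Apply Claim 1 inside $M$ to $\beta_n$ and $h_n$, obtaining $h_{n+1}\le h_n$ and $A_n$, both in $M$. Let $h'$ be a pure lower bound of the $h_n$, and let $A=\bigcup_nA_n$. Then $a\cup h'\in D$ for all $a\in A$.

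To check predensity, let $q\le h'$. Choose $n$ such that the finitely many c.c.c. coordinates in $M\cap\operatorname{dom}q$ are all below $\beta_n$. For some $a\in A_n$, the conditions $q\restriction\beta_n$ and $a\restriction\beta_n$ have a common extension $r\in P_{\beta_n}$. Since $\operatorname{dom}a\subset M$, the domains of $q$ and $a$ are disjoint on $[\beta_n,\alpha)$. Hence $r\cup\big((q\cup a)\restriction[\beta_n,\alpha)\big)$ extends both $q$ and $a$. ∎

*Proof of Lemma 5.* Let $Z=\omega_1^V\times\omega_1^V$. An *$\alpha$-code* is a countable set $S$ of pairs $(a,z)$, where $a\in P_\alpha$ is apure and $z\in Z$. It determines the $P_\alpha$-name
$$S[\dot G]=\{z:(a,z)\in S\text{ for some }a\in\dot G\}.$$
By CH, there are at most $\aleph_1$ many $\alpha$-codes for each $\alpha<\omega_2$.

**Claim 2.** *If $\dot s$ is a $P_\alpha$-name for a countable subset of $Z$ and $h\in P_\alpha$ is pure, then some pure $h'\le h$ forces $\dot s=S[\dot G]$ for some $\alpha$-code $S$.*

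*Proof.* Let names $\dot z_n$ enumerate $\dot s\cup\{*\}$, where $*\notin Z$ is a dummy value. Apply Lemma 4 to the sets of conditions deciding the $\dot z_n$, obtaining one $h'$ and sets $A_n$. Take
$$S=\{(a,z):n<\omega,\ a\in A_n,\ z\in Z,\ a\cup h'\Vdash\dot z_n=z\}.\qquad∎$$

In particular, every condition $a\cup h$ has an extension $a\cup h'$ forcing $\dot s$ into a countable set of $V$. So $\aleph_1$ is preserved, and Hechler stems are countable subsets of $Z$.

Call $p$ *coded* if, for each Hechler coordinate $\xi\in\operatorname{dom}p$, there is a $\xi$-code $S^p_\xi$ such that
$$p\restriction\xi\Vdash\text{the stem of }p(\xi)\text{ is }S^p_\xi[\dot G].$$

The coded conditions are dense. Indeed, start with $a\cup h_0$. Given $h_n$, apply Claim 2 in $P_\xi$ for each $\xi\in\operatorname{dom}h_n$ in turn, and take a lower bound. This gives a pure $h_{n+1}\le h_n$ and $\xi$-codes $S_{n,\xi}$ such that $h_{n+1}\restriction\xi$ forces the stem of $h_n(\xi)$ to be $S_{n,\xi}[\dot G]$. Let $h_\omega$ be the coordinatewise lower bound from (H1). Its stems are the unions of the earlier stems, so $a\cup h_\omega$ is coded by the sets $\bigcup_nS_{n,\xi}$.

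Now take $\aleph_2$ coded conditions. By CH we may assume that their domains form a $\Delta$-system. There are at most $\aleph_1^{\aleph_0}=\aleph_1$ ways to assign ordinals and codes to the coordinates of its countable root. So two of the conditions, $p$ and $q$, have the same values at their common c.c.c. coordinates and the same codes at their common Hechler coordinates.

Define a common extension $r$ by recursion on $\xi\in\operatorname{dom}p\cup\operatorname{dom}q$. At a common Hechler coordinate, $r\restriction\xi$ forces $p(\xi)$ and $q(\xi)$ to have the same stem, so by (H2) we can let $r(\xi)$ name a common extension. At every other coordinate, copy the value of $p$ or $q$. Thus $p$ and $q$ are compatible. ∎
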